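# Optimal Sampling and Ancilla-Free Circuits for Multidimensional Quantum Hartley Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact entangling cost of drawing continuous samples from quantum generative models written in the Hartley basis. For $D$ variables on $N\ge2$ qubits each, $ND$ CNOT gates and one reusable ancilla suffice to sample the model density with no discretization error, and no exact sampler uses fewer two-qubit gates. This replaces the inverse quantum Hartley transform and the extended registers used so far. Next, we implement the coherent Hartley transform without ancillas, as one quantum Fourier transform and a correction of optimal size $O(N)$ and depth $O(\log N)$. We also give a centered Hartley feature map that is real, normalized and free of post-selection. Finally, we prove an accuracy floor for pure real-amplitude models, remove it with one discarded qubit, and show that correlated normal distributions can be sampled to error $\varepsilon$ with $\log_2\log(1/\varepsilon)+O(1)$ qubits per variable.

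## Introduction

Many quantum algorithms owe their speed to a fast change of basis, most often the quantum Fourier transform (QFT) [1]. For real data the natural counterpart is the Hartley transform, with kernel $\mathrm{cas}\,\theta=\cos\theta+\sin\theta$ [2]. Klappenecker and Rötteler built a quantum Hartley transform (QHT) from the QFT, one clean ancilla and two controlled modular negations [3]. Recursive circuits followed [4,5]. The most recent construction, by Ahmadkhaniha, Chen, Doliskani and Sun [6], transforms $N$ qubits with $N^2/2+O(N)$ gates, using three controlled negations and $N$ ancillas. All these circuits need auxiliary qubits and quantum arithmetic.

Basis changes also underlie differentiable quantum generative models. There, a density is trained through a feature map of a continuous variable and then sampled through the matching inverse transform. Fourier [7] and Chebyshev [8] versions exist, and the Fourier version has recently been made trainable at large scale [9]. Wu, Elfving and Kyriienko (WEK) introduced the Hartley version and applied it to multivariate distributions [10]. Their feature map succeeds with probability about $1/2$ per variable. Their sampler returns grid points, and refining the grid by a factor $2^S$ requires transforms on $N+1+S$ qubits per variable.

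In this paper, we show that the whole sampling stage of a WEK model reduces to $N$ CNOT gates per variable, that it then yields exact continuous samples, and that this count is optimal. We also remove the ancilla from the coherent QHT and the post-selection from the feature map. Our sampler uses two known tools for the Fourier basis: the semiclassical QFT [11] and the random offset from phase estimation [12,13]. They do not apply directly, because WEK states are entangled and are not orthonormal on a generic shifted grid. The table summarizes the comparison.

| Task | Earlier work | This work |
|---|---|---|
| Sampling, per variable | Grid output from $N+1+S$ qubits [10]; two or three controlled negations remain if [3] or [6] is combined with [11] | Continuous output from $N+1$ qubits and $N$ CNOTs (optimal) |
| Exact coherent QHT | At least one clean ancilla [3–6,10] | No ancilla |
| Feature map, $D$ variables | Success probability about $2^{-D}$ [10] | Deterministic (centered map) |

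## Results and Discussion

### I. Deterministic Hartley feature map circuit

We assume exact rotations and all-to-all connectivity. Let $M=2^N$, and let qubit $l\in\{1,\dots,N\}$ hold the bit $k_l$ of $k=\sum_lk_l2^{N-l}$. The WEK feature state is

$$|h(x)\rangle=\frac1{\sqrt M}\sum_{k=0}^{M-1}\mathrm{cas}\big[(2\pi k/M-\pi)x\big]\,|k\rangle .\tag{1}$$

It has period $M$. The identity $\mathrm{cas}\,\theta\,\mathrm{cas}\,\theta'=\cos(\theta-\theta')+\sin(\theta+\theta')$ gives

$$\|h(x)\|^2=1-\frac{\sin2\pi x}{M},\qquad\int_0^M|h(x)\rangle\langle h(x)|\,dx=1 .\tag{2}$$

Every trained state $\rho$ therefore defines a probability density $p(x)=\langle h(x)|\rho|h(x)\rangle$ on $[0,M)$. The circuit of Ref. [10] prepares the normalized feature state with probability $\|h(x)\|^2/2$.

We now center the frequencies at zero. Define

$$\alpha_l=\frac{\pi x}{2^l},\qquad\omega_k=\sum_l(2k_l-1)\frac{\pi}{2^l}=\frac{\pi(2k+1-M)}M ,$$

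and introduce a Fourier state, a real product state and the centered Hartley state:

$$|\varphi(x)\rangle=\frac1{\sqrt M}\sum_ke^{i\omega_kx}|k\rangle=\bigotimes_l\frac{e^{-i\alpha_l}|0\rangle+e^{i\alpha_l}|1\rangle}{\sqrt2},\tag{3}$$

$$|r(x)\rangle=\bigotimes_l\big(\cos\alpha_l|0\rangle+\sin\alpha_l|1\rangle\big),\tag{4}$$

$$|c(x)\rangle=\frac1{\sqrt M}\sum_k\mathrm{cas}(\omega_kx)|k\rangle .\tag{5}$$

Half-integer frequencies are familiar from generalized Hartley transforms [14] and from quantum cosine transforms, where they turn negation into bit flips [15]. Product encodings with geometrically scaled angles are also standard [7,16].

**Result 1.** *For every real $x$, $|c(x)\rangle=K|r(x)\rangle$, where $K$ is a fixed real circuit with $2(N-1)$ two-qubit gates, depth $O(\log N)$ and no ancillas.*

To see this, expand over bit strings $b$ of Hamming weight $|b|$:

$$e^{i\omega_kx}=\prod_l\big[\cos\alpha_l-i(-1)^{k_l}\sin\alpha_l\big]=\sum_b(-i)^{|b|}(-1)^{k\cdot b}\langle b|r(x)\rangle .$$

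The real and imaginary parts of $(-i)^w$ add up to $(-1)^{w+\binom w2}$. With $H$ the Hadamard gate, this gives

$$K=H^{\otimes N}Z^{\otimes N}\prod_{l<m}\mathrm{CZ}_{lm}.\tag{6}$$

To apply the CZ product, merge groups of qubits along a balanced binary tree, storing the parity of each group on one of its qubits. A merge is the controlled-$R_Y(\pi)$ gate $|p,q\rangle\mapsto(-1)^{pq}|p,p\oplus q\rangle$, which supplies the signs for all pairs across the two groups. After $N-1$ merges, $N-1$ CNOTs undo the parities. This proves Result 1.

The feature map thus needs no post-selection. Since $K$ does not depend on $x$, it may also be absorbed into the ansatz, leaving only $N$ rotations $R_Y$. The overlap is

$$\langle c(x)|c(x+d)\rangle=\prod_l\cos\frac{\pi d}{2^l}=\frac{\sin\pi d}{M\sin(\pi d/M)},$$

so the states are orthonormal on every shifted grid $x,x+1,\dots,x+M-1$.

No continuous real map $v(x)\in\mathbb R^M$ of period $M$ has this property. Orthonormality on all shifted grids forces $v(x+M)=\sigma v(x)$ with $\sigma=\pm1$. The determinant of $[v(x),\dots,v(x+M-1)]$ is constant by continuity, while $x\mapsto x+1$ multiplies it by $(-1)^{M-1}\sigma$. Hence $\sigma=-1$, as in Eq. (5).

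### II. Ancilla-free quantum Hartley transform circuit

Let $\mathcal H_{jk}=\mathrm{cas}(2\pi jk/M)/\sqrt M$ be the standard QHT and $\mathcal F_{jk}=e^{2\pi ijk/M}/\sqrt M$ the QFT. With $P|k\rangle=|-k\bmod M\rangle$, the relation $\mathcal FP=\overline{\mathcal F}$ gives the known factorization [3,6]

$$\mathcal H=\mathcal FV,\qquad V=e^{-i\pi/4}e^{i\pi P/4}.\tag{7}$$

A *borrowed* qubit is one that starts in an arbitrary state and is returned unchanged.

**Result 2.** *Let $N\ge3$.*

*(a) $V$ has an exact ancilla-free circuit with $O(N)$ one- and two-qubit gates and depth $O(\log N)$. Both orders are optimal for unitary circuits.*

*(b) If all gates must be real, one borrowed qubit is necessary and sufficient for $\mathcal H$.*

We use the following circuits from Ref. [17] (Lemmas 1–3 and Theorem 4). An $n$-bit incrementer and an $n$-controlled $X$ gate each have size $O(n)$ and depth $O(\log n)$, given one borrowed qubit. A CNOT fan-out has the same bounds without one.

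Our construction keeps all arithmetic away from one data qubit, which can then be borrowed. Let $z$ be the value of qubits $3,\dots,N$. Let $P_z$ be its negation modulo $M/4$, and let $\Pi_0$ project onto $z=0$. For $z\ne0$, $P$ acts as $X_1X_2P_z$. For $z=0$, it acts as the two-bit negation

$$Q=\tfrac12(1+Z_2+X_1-X_1Z_2).$$

Let $C$ be $P_z$ controlled by qubit 1, so that $CX_1C=X_1P_z$. Then

$$e^{i\pi P/4}=\big(C\,e^{i\pi X_1X_2/4}\,C\big)\;e^{-i\pi\Pi_0X_1X_2/4}\;e^{i\pi\Pi_0Q/4}.\tag{8}$$

Indeed, for $z\neq0$ only the first factor acts, and for $z=0$ the first two factors cancel.

The gate $P_z$ is a bitwise complement followed by an increment. In $C$ the complement becomes a fan-out. The controlled increment is obtained by appending qubit 1 to $z$ as the lowest bit, incrementing, and flipping qubit 1. Both $P_z$ and $C$ can therefore borrow qubit 2.

The four terms of $Q$ commute. The last two factors of Eq. (8) thus consist of five gates $e^{i\theta\Pi_0\sigma}$, where $\sigma$ is a Pauli operator on qubits 1 and 2. If $\sigma\ne1$, a two-qubit Clifford gate conjugates it to $Z_1$, and

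$$e^{i\theta\Pi_0Z_1}=e^{i\theta Z_1/2}\,T\,e^{-i\theta Z_1/2}\,T .$$

Here $T$ flips qubit 1 when $z=0$, again borrowing qubit 2. If $\sigma=1$, we adapt Gidney's phase-gradient method [18]. The operator $G|z\rangle=e^{-4i\theta z/M}|z\rangle$ is a product of one-qubit gates. For $z\ne0$, the value $z$ and its negation sum to $M/4$, so

$$e^{i\theta\Pi_0}=e^{i\theta}\,GP_zGP_z .$$

Hence $V$ consists of a bounded number of blocks of size $O(N)$ and depth $O(\log N)$, all inside the data register.

For optimality, note that $V|1\rangle\propto|1\rangle+i|M-1\rangle$ is a GHZ state on $N-1$ qubits. Connecting them takes at least $N-2$ two-qubit gates. At depth $d$, light cones allow a qubit to be correlated with at most $4^d$ qubits including itself, so $d\ge\frac12\log_2(N-1)$. This proves (a).

For (b), $\mathcal H$ is a symmetric orthogonal matrix, and the quadratic Gauss sum gives $\mathrm{tr}\,\mathcal H=2$. Its eigenvalue $-1$ has odd multiplicity $M/2-1$, so $\det(\pm\mathcal H)=-1$. A real gate that leaves some qubit untouched has determinant $+1$, so an extra qubit is necessary. Conversely, write the circuit using CNOTs and one-qubit gates. Replace each one-qubit gate $A+iB$, with $A,B$ real, by $A\otimes1+B\otimes XZ$, acting on a common extra qubit [22]. Since $(XZ)^2=-1$, this substitution respects products and yields $\mathcal H\otimes1$.

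By (a), any QFT circuit gives a QHT circuit with no additional qubits. In particular, the ancilla-free QFT of Ref. [19] gives an exact ancilla-free QHT with $O(N^{1+\delta})$ gates for any fixed $\delta>0$. The recent QFT circuits of Refs. [20,21] carry over with their own workspace. We have not optimized the constant in the $O(N)$ correction.

The centered transform $|j\rangle\mapsto|c(j+u)\rangle$ avoids the obstruction in (b), for any real offset $u$. Write $j=\sum_lj_l2^{l-1}$ and place $j_l$ on qubit $l$, which is the usual bit reversal. Apply $Z$ to qubits $2,\dots,N$. Then, for $l=N,\dots,1$, apply $R_Y(2\gamma_l)$ to qubit $l$, with

$$\gamma_l=\frac{\pi}{2^l}\Big(u+\sum_{m<l}j_m2^{m-1}\Big).$$

The resulting angle of qubit $l$ differs from $\pi(j+u)/2^l$ by $\pi j_{l+1}$ modulo $2\pi$ (with $j_{N+1}=0$), and the $Z$ gates supply the corresponding signs. This prepares $|r(j+u)\rangle$ with $N(N-1)/2$ controlled-$R_Y$ gates. Applying $K$ completes a real, ancilla-free circuit.

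### III. Exact continuous sampling

We return to the original states (1), so that existing WEK models can be sampled without retraining.

A *protocol* is a finite adaptive sequence of one- and two-qubit unitaries and projective one-qubit measurements. It may use ancillas in $|0\rangle$, classical randomness and feed-forward. It is an *exact sampler* if, for every input state $\rho$, its output has density $\langle h(x)|\rho|h(x)\rangle$.

**Result 3.** *There is an exact sampler with one ancilla whose only two-qubit gates are $N$ CNOTs. For $N\ge2$, every exact sampler needs at least $N$ two-qubit gates in the worst case, however many ancillas it has.*

We first recall the continuous Fourier measurement [11–13]. Draw $u$ uniformly from $[0,1)$ and set $\xi_0=u$. For $l=1,\dots,N$, measure qubit $l$ in the orthonormal basis given by the one-qubit factor of Eq. (3) at the two angles

$$\frac{\pi\xi_{l-1}}{2^l}+\frac{\pi j_l}2,\qquad j_l\in\{0,1\},$$

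and set $\xi_l=\xi_{l-1}+2^{l-1}j_l$. The result is $y=\xi_N$. The angle found on qubit $l$ is $\pi\xi_l/2^l$, which equals $\pi y/2^l$ modulo $\pi$. The procedure therefore realizes the measurement $|\varphi(y)\rangle\langle\varphi(y)|\,dy$ on $[0,M)$.

To pass to the Hartley basis, put $\beta(x)=\pi/4+\pi x/M$. Since $\mathrm{cas}\,\theta=\sqrt2\cos(\theta-\pi/4)$,

$$|h(x)\rangle=\frac{e^{-i\beta(x)}|\varphi(x)\rangle+e^{i\beta(x)}|\varphi(-x)\rangle}{\sqrt2},\qquad X^{\otimes N}|\varphi(x)\rangle=|\varphi(-x)\rangle .\tag{9}$$

The sampler first determines the unordered pair $\{x,-x\}$ and then lets the ancilla choose the sign:

1. Prepare the ancilla in $|+\rangle$ and apply a CNOT from it to each data qubit.
2. Perform the continuous Fourier measurement on the data, with result $y$.
3. Measure the ancilla in the basis
$$|e_+\rangle=\frac{e^{-i\beta(y)}|0\rangle+e^{i\beta(y)}|1\rangle}{\sqrt2},\qquad|e_-\rangle=\frac{e^{i\beta(-y)}|0\rangle+e^{-i\beta(-y)}|1\rangle}{\sqrt2}.$$
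On outcome $\pm$, return $x=\pm y\bmod M$.

The two ancilla vectors are orthogonal because $\beta(y)+\beta(-y)=\pi/2$. For an input $|\psi\rangle$, step 2 leaves the ancilla in the unnormalized state

$$\frac{\langle\varphi(y)|\psi\rangle\,|0\rangle+\langle\varphi(-y)|\psi\rangle\,|1\rangle}{\sqrt2}.$$

By Eq. (9), its overlap with $|e_\pm\rangle$ is $\langle h(\pm y)|\psi\rangle/\sqrt2$. A given output $x$ arises from $(y,+)$ with $y=x$ and from $(y,-)$ with $y=-x\bmod M$. Each contributes $|\langle h(x)|\psi\rangle|^2/2$, so the protocol realizes exactly $|h(x)\rangle\langle h(x)|\,dx$. No run is discarded, and the only modular negation is classical. The lower bound is proved in Supplementary Sec. A.

If $u$ is drawn with only $S$ random bits, the same calculation returns each $x\in2^{-S}\mathbb Z\cap[0,M)$ with probability $2^{-S}p(x)$. Thus $S$ coin flips replace an $S$-qubit extended register. The case $S=0$ reproduces measurement after the inverse QHT.

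Centered models are sampled by applying $K^\dagger$ and running the Fourier procedure with the factors of Eq. (4) in place of those of Eq. (3). When $K$ is absorbed into the ansatz, their read-out needs neither ancillas nor two-qubit gates.

### IV. Derivatives for differential equations

Physics-informed training requires derivatives of the model. The centered density $p(x)=\langle c(x)|\rho|c(x)\rangle$ depends on each angle as $A+B\cos2\alpha_l+B'\sin2\alpha_l$. The parameter-shift rule [23] gives

$$\frac{dp}{dx}=\sum_{l=1}^N\frac{\pi}{2^l}\Big[p\big|_{\alpha_l\to\alpha_l+\pi/4}-p\big|_{\alpha_l\to\alpha_l-\pi/4}\Big].\tag{10}$$

This takes $2N$ circuits, compared with $4N+2$ in Ref. [10]. The absolute values of the coefficients sum to less than $2\pi$. Iterating Eq. (10) and drawing one term in proportion to its weight therefore gives an unbiased single-shot estimator of $d^mp/dx^m$, bounded by $(2\pi)^m$ for all $N$.

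### V. Real versus complex amplitudes

WEK found numerically that a real Hartley ansatz can match a complex Fourier ansatz with half as many parameters [10]. In the worst case, however, a pure real state has a limitation that no ansatz depth can overcome. We measure errors between Born densities, without a classical bias term, by the total variation distance $d_{\rm TV}$.

**Result 4.** *(a) For each $N$ there is a density $q(x)=A-B\cos(2\pi x/M)$ on $[0,M)$ such that every model $\langle\psi|h(x)\rangle^2$ or $\langle\psi|c(x)\rangle^2$ with a real $N$-qubit state $\psi$ has $d_{\rm TV}\ge2^{-3N-9}$ from $q$.*

*(b) Centered models built from a real state on $N+1$ qubits, one of which is discarded, represent exactly every density that is a trigonometric polynomial of degree below $M$ in $2\pi x/M$.*

Part (a) is proved in Supplementary Sec. B. For (b), the Fejér–Riesz theorem writes such a density as $|\langle\varphi(x)|\chi\rangle|^2$ for a complex unit vector $\chi$, as in classical Fourier density models [24]. We have $|\varphi(x)\rangle=W^{\otimes N}|r(x)\rangle$, where $W|0\rangle=|+\rangle$ and $W|1\rangle=-i|-\rangle$. Split $K(W^\dagger)^{\otimes N}\chi=\psi_0+i\psi_1$ into real vectors. The density is then

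$$\langle\psi_0|c(x)\rangle^2+\langle\psi_1|c(x)\rangle^2,$$

which is the model of the real state $|\psi_0\rangle|0\rangle+|\psi_1\rangle|1\rangle$.

By Jackson's theorem, a periodic $C^s$ density on a fixed interval is uniformly within $O(M^{-s})$ of a trigonometric polynomial of degree below $M$. Adding the error bound to this polynomial and normalizing gives a model with $d_{\rm TV}=O(2^{-sN})$. For $s>3$, this beats the worst case of WEK models at the same total of $N+1$ qubits. Separations between real and complex Born models were previously known in terms of tensor-network rank [25].

### VI. Multivariate generative models

For $D$ variables, let $|h(\mathbf x)\rangle=\bigotimes_d|h(x_d)\rangle$, and likewise for $c$ and $\varphi$. The state $\rho$ may be arbitrarily entangled across registers, which covers the correlation circuits of Ref. [10]. The centered feature map remains deterministic, whereas the WEK map succeeds with probability $2^{-D}$ on its training grid.

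**Result 5.** *For $N\ge2$ and every $D$, the minimum worst-case number of two-qubit gates in an exact sampler for $\langle h(\mathbf x)|\rho|h(\mathbf x)\rangle$ is $ND$.*

For the upper bound, apply the sampler of Sec. III to each register in turn, resetting the ancilla in between. This realizes the tensor product of the univariate measurements. The matching lower bound is in Supplementary Sec. A.

Fourier series of smooth amplitudes are known to converge rapidly (see, e.g., Ref. [26]). A histogram read-out loses this accuracy, while exact sampling preserves it. We quantify the gain for correlated normal distributions, the multivariate benchmark of Ref. [10].

**Result 6.** *Let $q$ be a $D$-variate normal density with covariance $\Sigma$, let $\kappa=\max_d\Sigma_{dd}(\Sigma^{-1})_{dd}$, and let $0<\varepsilon<1$. If*

$$2^N\ge1+\frac{2\sqrt\kappa}{\pi}\ln\frac{13D}{\varepsilon^2},\tag{11}$$

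*then, after shifting and rescaling each variable, some real $ND$-qubit state has a centered density with $d_{\rm TV}\le\varepsilon$ from $q$. Any histogram with $2^n$ cells per variable and the same accuracy needs $2^n\ge1/(48\varepsilon)-2$.*

The proof is in Supplementary Sec. C. A bivariate normal with correlation $\pm0.8$ has $\kappa=25/9$. For $\varepsilon=10^{-12}$, Eq. (11) holds with 6 qubits per variable, while a read-out that selects histogram cells by measuring qubits needs at least 35.

## Conclusion

We showed that $ND$ two-qubit gates are necessary and sufficient to sample a $D$-variate quantum Hartley model exactly in the continuum. We also removed the ancilla from the coherent Hartley transform and the post-selection from the feature map. The sampler requires mid-circuit measurement and feed-forward, and its optimality concerns exact protocols that work for every input state. Results 4 and 6 describe which densities can be represented. They do not bound the cost of training or preparing the model state, and they do not imply an advantage over classical sampling.

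## Supplementary information

### A. Lower bound on two-qubit gates

Consider an exact sampler for $D$ variables with $N\ge2$. Once its classical random seed is fixed, it is a measurement with one effect $E_\lambda\ge0$ and one output $\mathbf x_\lambda$ for each measurement record $\lambda$, where $\sum_\lambda E_\lambda=1$. Probabilities of runs refer to the maximally mixed input. A measured qubit is in a known pure state, so we count it as a fresh ancilla if it is used again.

*Step 1: the effects have rank at most one.* Let $\Pi_{\mathbf x}$ project onto $|h(\mathbf x)\rangle$. Exactness gives

$$\mathbb E_{\rm seed}\sum_\lambda\mathrm{tr}\big[E_\lambda(1-\Pi_{\mathbf x_\lambda})\big]=\int\langle h(\mathbf x)|(1-\Pi_{\mathbf x})|h(\mathbf x)\rangle\,d\mathbf x=0 .$$

Hence, for almost every seed, $E_\lambda=w_\lambda|h(\mathbf x_\lambda)\rangle\langle h(\mathbf x_\lambda)|$ with $w_\lambda\ge0$.

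*Step 2: $w_\lambda\le1$.* Comparing $\sum_\lambda E_\lambda=1$ with Eq. (2) shows that

$$\sum_\lambda w_\lambda f(\mathbf x_\lambda)=\int f(\mathbf x)\,d\mathbf x\tag{S1}$$

for every $f$ in the span of the matrix entries of $|h(\mathbf x)\rangle\langle h(\mathbf x)|$.

For one variable, put $t=2\pi x/M$ and $n=M/2\ge2$. The components of $h$ span the trigonometric polynomials of degree at most $n-1$, together with $\mathrm{cas}(-nt)$. Their products therefore span all polynomials of degree at most $M-2$. They also give $\mathrm{cas}(-nt)e^{\pm i(n-1)t}$, which is a nonzero multiple of $e^{\pm i(M-1)t}$ plus a term of degree one.

So Eq. (S1) holds for all trigonometric polynomials of degree at most $M-1$ in each variable. These include the entries of $|\varphi(\mathbf x)\rangle\langle\varphi(\mathbf x)|$, and thus

$$\sum_\lambda w_\lambda|\varphi(\mathbf x_\lambda)\rangle\langle\varphi(\mathbf x_\lambda)|=1 .$$

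Since $\varphi$ is a unit vector, $w_\lambda\le1$. Let $\Omega=\{\mathbf x:\sin2\pi x_d>0\text{ for all }d\}$. By Eq. (2),

$$\|E_\lambda\|<1\quad\text{whenever }\mathbf x_\lambda\in\Omega .\tag{S2}$$

*Step 3: outputs in $\Omega$ require an ancilla.* Call two qubits *linked* in a run if a chain of two-qubit gates joins them. A measurement on a qubit not yet linked to the data has input-independent statistics, given the earlier record. We may therefore draw its outcome from the seed and put the unlinked qubits in the corresponding conditional state. Steps 1 and 2 still hold for this enlarged seed.

In a run that never links an ancilla to the data, the effect now comes only from unitaries on the data and final projective measurements of data qubits. It is a nonzero orthogonal projector and has norm one. By Eq. (S2), almost every run with output in $\Omega$ must link an ancilla to the data.

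*Step 4: each register is connected.* In each run, the effect factorizes over the connected components of the graph of two-qubit gates. For noninteger $x$, the one-qubit factors of $|\varphi(x)\rangle$ and $|\varphi(-x)\rangle$ have overlap $\cos2\alpha_l\ne\pm1$ on every qubit. By Eq. (9), $|h(x)\rangle$ then has Schmidt rank two across every cut. Step 1 implies that, in almost every run, each register lies inside a single component.

*Step 5: counting.* Suppose every run uses fewer than $ND$ two-qubit gates. A component containing $m$ registers and an ancilla has at least $mN$ edges. Almost every run therefore has a component that contains data but no ancilla.

The event $\mathbf x\in\Omega$ has positive probability, and there are finitely many sets of registers. So there is a fixed nonempty set $\mathcal C$ of registers such that, with positive probability, the output lies in $\Omega$ and $\mathcal C$ is linked to nothing else. Prepare the other registers in uniformly random basis states, regard them as ancillas, and discard their outputs. By Eq. (2), this is an exact sampler for the variables in $\mathcal C$. It violates Step 3, which proves the lower bounds in Results 3 and 5.

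### B. Accuracy floor for pure real states

Put $t=2\pi x/M$, $n=M/2$, $\eta=1/20$ and $\delta=\eta/n$. On $[0,2\pi)$ take the density $q=f/Z$, where

$$f(t)=\sin^2(t/2)+\delta^2,\qquad Z=\pi(1+2\delta^2).$$

Write the model density as $g^2/Z$. For both feature maps, $g$ is real with frequencies in $[-n,n]$, and $E=g^2-f$ is a trigonometric polynomial of degree at most $2n$. We use Bernstein's inequality [27]: an entire function $G$ of exponential type $\tau$ that is bounded on $\mathbb R$ satisfies $\|G'\|_\infty\le\tau\|G\|_\infty$.

Suppose $\|E\|_\infty\le\delta^2/2$. Then

$$g(0)^2\ge\delta^2/2,\qquad|g(t)|\le|t|/2+2\delta,\qquad|E'(0)|\le n\delta^2,\qquad|E''(0)|\le2\eta^2 .$$

From $2g(0)g'(0)=E'(0)$ we get $g'(0)^2\le\eta^2/2$.

The function $G(t)=g(t)\sin(nt)/(nt)$ has type at most $2n$ and is bounded by $(1/2+2\eta)/n$. Hence $|G''(0)|\le n(2+8\eta)$. Since $G''(0)=g''(0)-n^2g(0)/3$, it follows that $|g''(0)|\le n(2+9\eta)$. Using $f''(0)=1/2$, we obtain

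$$\tfrac12-2\eta^2\le(g^2)''(0)=2g'(0)^2+2g(0)g''(0)\le\eta^2+4\eta(2+9\eta).$$

This says $1/2\le8\eta+39\eta^2=0.4975$, which is false. Therefore $\|E\|_\infty>\delta^2/2=1/(800n^2)$.

Each of the $4n+1$ Fourier coefficients of $E$ has modulus at most $\|E\|_1/2\pi$, so $\|E\|_1\ge2\pi\|E\|_\infty/(4n+1)$. Consequently,

$$d_{\rm TV}=\frac{\|E\|_1}{2Z}\ge\frac{1}{800n^2(4n+1)(1+2\delta^2)}\ge\frac1{4020\,n^3}\ge2^{-3N-9}.$$

### C. Normal distributions

Standardize each coordinate $t_d$ to mean zero and variance one, and let $f=\sqrt q$. Choose $a>0$ with $a^2=2\ln(13D/\varepsilon^2)$, so that $a>2$, and set $x_d=M(t_d+a)/2a$.

Extend the functions $\mathrm{cas}(\omega_kx_d)$ by zero outside $|t_d|\le a$. They span the same complex space as the restrictions of $e^{i\pi\nu t_d/a}$ with half-integer $|\nu|<M/2$. Let $\Pi_d$ project onto this space in coordinate $d$ of $L^2(\mathbb R^D)$, and let $\Pi=\prod_d\Pi_d$. The real function $g=\Pi f/\|\Pi f\|$ is the amplitude of a real centered model. The Cauchy–Schwarz inequality and $1-\Pi\le\sum_d(1-\Pi_d)$ give

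$$d_{\rm TV}(g^2,q)^2\le\tfrac14\|g-f\|^2\|g+f\|^2=\|(1-\Pi)f\|^2\le\sum_d\|(1-\Pi_d)f\|^2 .\tag{S3}$$

For each $d$, define $F(\mathbf t)=\sum_{m\in\mathbb Z}(-1)^mf(\mathbf t+2am\mathbf e_d)$ for $|t_d|\le a$, and $F=0$ elsewhere. The tail bound $\Pr(t_d>s)\le\frac12e^{-s^2/2}$ and the triangle inequality give

$$\|f-F\|\le e^{-a^2/4}+\sqrt2\sum_{m\ge1}e^{-(2m-1)^2a^2/4}\le2.5\,e^{-a^2/4}.$$

Let $\hat f$ be the unitary Fourier transform of $f$ in coordinate $d$. The half-integer Fourier coefficients of $F$ are $\sqrt{\pi/a}\,\hat f(\pi\nu/a)$. The conditional variance of $t_d$ given the other coordinates is a constant of at least $1/\kappa$. Integrating $|\hat f(\omega)|^2$ over those coordinates therefore gives a centered normal density $\mu(\omega)$ of variance at most $\kappa/4$. Since $\mu$ decreases away from zero,

$$\|(1-\Pi_d)F\|^2=\frac\pi a\sum_{|\nu|>M/2}\mu\Big(\frac{\pi\nu}a\Big)\le\int_{|\omega|>\pi(M-1)/2a}\mu(\omega)\,d\omega\le e^{-\pi^2(M-1)^2/(2a^2\kappa)}.$$

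By Eq. (11), the right side is at most $e^{-a^2/2}$. Hence $\|(1-\Pi_d)f\|\le3.5\,e^{-a^2/4}$, and the sum in Eq. (S3) is less than $13De^{-a^2/2}=\varepsilon^2$. In particular $\Pi f\ne0$, and $d_{\rm TV}\le\varepsilon$.

For the histogram bound, it suffices to consider one marginal. The standard normal density is monotone on $[1/2,3/2]$, with slope at least $1/6$ in modulus. On a subinterval of length $\ell$, its $L^1$ distance from any constant is at least $\ell^2/24$, as seen by pairing points $\ell/2$ apart. A grid of $2^n$ cells cuts $[1/2,3/2]$ into at most $2^n+2$ pieces, whose lengths $\ell_i$ sum to one. Therefore

$$d_{\rm TV}\ge\frac1{48}\sum_i\ell_i^2\ge\frac1{48(2^n+2)},$$

which completes the proof of Result 6.
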